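\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pa}{\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{On simplified trisections of minimal genus and $1$--handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, after sufficiently many blow-ups, every closed oriented $4$--manifold has a simplified trisection of genus $\chi-2+3\rk\pi_1$.
No trisection can have smaller genus, so the simplified trisection genus and the trisection genus agree stably.
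The main step needs no blow-ups.
Among maps to the plane whose critical values form disjoint nested outward-directed circles, the least number of indefinite circles without cusps equals the least number of $1$--handles of the manifold.
We also show that the blow-ups cannot be omitted from the genus formula, even for simply connected manifolds.
Hence the simplified trisection genus is not additive under connected sum.
\end{abstract}

\maketitle

\section{Introduction}

Gay and Kirby \cite{GK} proved that a closed oriented $4$--manifold $X$ can be cut into three $4$--dimensional $1$--handlebodies meeting along a surface.
Such a \emph{trisection} comes from a stable map to the plane, whose fold curves may cross in a complicated way.
Baykur and Saeki \cite{BS1,BS2} showed that $X$ also has a \emph{simplified trisection}, whose critical values are disjoint nested circles and triangles.
Hayano \cite{Hayano} characterized the diagrams of simplified trisections by conditions in mapping class groups, and used them to recover the classification in genus $2$ (cf.~\cite{MZ}).

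The price of this description is that the known simplification procedures raise the genus.
Let $g(X)$ and $g_s(X)$ be the least genus of a trisection and of a simplified trisection of $X$, respectively.
Baykur and Saeki \cite{BS2} asked whether these can differ.
Chu and Tillmann \cite{CT} observed that
\begin{equation}\label{Eq:bound}
\chi(X)-2+3\rk\pi_1(X)\le g(X)\le g_s(X),
\end{equation}
where $\rk$ is the least number of generators and the second inequality is trivial.
The lower bound is known to be attained by $g$ for many complex surfaces \cite{LM}, and by $g_s$ for certain spun manifolds and $3$--manifold bundles over the circle \cite{BS2,BM,Hayano}.
On the other hand, there is no algorithm which computes $g(X)$ \cite{DKLR}.
In this paper we measure the cost of simplification for an arbitrary $4$--manifold.

We first show that simplification costs no $1$--handles.
We consider \emph{nested maps}, which are defined like simplified trisections except that a circle may carry any number of cusps.
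We will prove that the least number of cusp-free indefinite circles in a nested map on $X$ is exactly the least number of $1$--handles in a handle decomposition of $X$ (Theorem~\ref{T:handles}).
In particular, a $4$--manifold can be built without $1$--handles, which is the subject of \cite[Problem 4.18]{Kirby}, if and only if it has a nested map with a cusp on every indefinite circle.
The proof starts from the decomposition of $X$ into two achiral Lefschetz fibrations due to Etnyre and Fuller \cite{EF}, and folds the base as in \cite{BS1}.
The new point is that the Hopf stabilizations needed to match the two fibrations are ordered in the same way as the resulting fold circles.
Each of them can therefore be turned into a cusp on its own circle.

We next prove our main result: for every $X$, \emph{both inequalities in \eqref{Eq:bound} become equalities after sufficiently many blow-ups} (Theorem~\ref{T:main}).
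This determines the two genera stably, with no restriction on the fundamental group, and settles the stable form of the question of Baykur and Saeki.
It suffices to add copies of $\CPb$ alone, an operation which does not destroy Seiberg--Witten invariants.
For instance, every compact complex surface has a blow-up with a simplified trisection attaining the bound.

Lastly we show that a simplified $(g,0)$--trisection forces the presence of a triangle of embedded spheres (Proposition~\ref{T:spheres}).
It follows that the blow-ups are really needed in the genus formula, and that $g_s$ is not additive (Example~\ref{Ex:AP}).
We do not estimate the number of blow-ups, and we do not decide here whether $g$ and $g_s$ agree before blowing up.

\section{Preliminaries}

Manifolds are smooth and oriented, and $X$ is always a closed connected $4$--manifold.
A handle decomposition of $X$ is assumed to have one $0$--handle and one $4$--handle.
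Turning it upside down exchanges the numbers of $1$-- and $3$--handles.
A \emph{Lefschetz singularity} is a point with local model $(z,w)\mapsto zw$, in coordinates of \emph{either} orientation.

\subsection{Trisections and nested maps}

An indefinite fold has local model
\begin{equation}\label{Eq:fold}
(t,x,y,z)\mapsto (t,x^2-y^2-z^2).
\end{equation}
We co-orient its image by the second coordinate.
The co-orientation points from the \emph{higher side} to the \emph{lower side}.
On the higher side the local fiber is an annulus, whose core $\{x=0\}$ is the \emph{vanishing cycle} of the fold.
On the lower side it consists of two disks, whose centers $\{y=z=0\}$ we call the \emph{feet}.
An indefinite cusp points towards the lower side.

We call $f:X\to\R^2$ a \emph{nested map} if
\begin{itemize}
\item
its critical points are folds and indefinite cusps, and $f$ is injective on them,
\item
$f(X)$ is a disk whose boundary is the image of the definite folds, and
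\item
the other critical values form nested simple closed curves $C_1,\ldots,C_g$, all co-oriented outward.
\end{itemize}
We call $C_1,\ldots,C_g$ the \emph{circles} of $f$, and number them \emph{from the outside in}.
A fiber just inside $C_j$ is connected and has genus $j$.
If finitely many Lefschetz singularities are also allowed, with $f$ still injective on its critical set, we speak of a \emph{nested map with Lefschetz singularities}.

A \emph{simplified $(g,k)$--trisection} is a nested map in which $C_1,\ldots,C_k$ have no cusps and each of $C_{k+1},\ldots,C_g$ has three.
Up to a diffeomorphism of the plane, this is the definition in \cite{BS1,Hayano}.
A trisection of genus $g$ with sectors $\natural^{k_i}(S^1\times D^3)$ satisfies
\[
\chi(X)=2+g-k_1-k_2-k_3,
\]
and each sector carries $\pi_1(X)$.
This proves \eqref{Eq:bound}, whether or not one insists that $k_1=k_2=k_3$.
In particular, a simplified $(g,k)$--trisection has
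\begin{equation}\label{Eq:euler}
g=\chi(X)-2+3k.
\end{equation}

\subsection{Modifications of maps}\label{S:moves}

We will use three standard modifications.
The first two are due to Lekili \cite{Lekili} (see also \cite{Williams,BS1}) and do not change $X$.
Since they are local, they apply to Lefschetz singularities of either orientation.

\smallskip
\noindent\emph{Wrinkle.}
Over a small disk around a Lefschetz critical value, $f$ can be changed so that this value is replaced by an embedded outward-directed circle with three cusps.

\smallskip
\noindent\emph{Sink.}
Let $\ell$ be an embedded arc from a Lefschetz critical value $q$ to an indefinite fold arc.
Assume that its interior consists of regular values and that it arrives transversely from the higher side.
We call $\ell$ a \emph{sinking arc} if the vanishing cycles of its two ends have geometric intersection number one.
In this case $f$ can be changed over a small neighborhood of $\ell$ so that $q$ disappears and the fold arc, still embedded, acquires one cusp.

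\smallskip
\noindent\emph{Blow-up.}
A small ball $D^2\times D^2\subset X$ on which $f$ is the projection can be replaced by a Lefschetz fibration with disk fibers and one critical point.
This gives a map on $X\sharp\CPb$ or on $X\sharp\CP$, as we wish, with one new Lefschetz singularity.
Its vanishing cycle bounds a disk in the fiber.

\smallskip
We also need to move Lefschetz critical values across folds, as in \cite{Baykur,BS1}, while keeping track of vanishing cycles.
Let $\ell$ be an embedded arc starting at a Lefschetz critical value $q$.
It is allowed to cross fold arcs transversely.
A \emph{thimble} over $\ell$ is an embedded disk $\Delta\subset f^{-1}(\ell)$ with the following properties: it is the usual vanishing disk near the Lefschetz singularity, it contains no other critical point, and away from its center it is a circle bundle over $\ell\setminus\{q\}$.

When a thimble is prolonged over regular values, its boundary circle can be moved by any isotopy of the fiber.
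By \eqref{Eq:fold}, it can be prolonged from the lower to the higher side of a fold as soon as this circle misses the feet.

\begin{lemma}\label{T:slide}
Let $\Delta$ be a thimble over $\ell$, and let $q^*$ be a regular value in the interior of $\ell$.
Then $f$ can be changed in a small neighborhood of $\Delta$, without changing its critical points, so that the critical value $q$ is replaced by $q^*$.
The disk $\Delta$ becomes a thimble over the part of $\ell$ beyond $q^*$.
\end{lemma}

\begin{proof}
Take a thin closed disk $R$ containing $\ell$, with only the far end of $\ell$ on $\Pa R$.
Since $f$ is a submersion along $\Delta$ away from the center, we can thicken $\Delta$ to $L\subset f^{-1}(R)$ so that $f:L\to R$ is a Lefschetz fibration with annular fibers and one critical point.
Trivialize a collar of the union of the boundaries of these annuli, disjoint from $\Delta$, as $(S^1\sqcup S^1)\times[0,1]\times R$.
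Here $0$ corresponds to the boundary.

Let $\psi_s$ $(0\le s\le1)$ be an isotopy of $R$ supported in $\Int R$ such that $\psi_0$ is the identity, $\psi_1(q)=q^*$ and $\psi_1(\ell)\subset\ell$.
Let $\tau:[0,1]\to[0,1]$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$.
Define the new map to be $f$ outside $L$, to be $(u,s,p)\mapsto\psi_{\tau(s)}(p)$ on the collar, and to be $\psi_1\circ f$ on the rest of $L$.
It is smooth, and on the collar its derivative in the $R$--directions is invertible.
\end{proof}

Note that the new map again fibers $L$ by annuli, with the same boundary circles.
Thus its vanishing cycle along \emph{any} path in $R$ is parallel to those circles.

The next lemma is the last step of the algorithm in \cite{BS1,BS2}.

\begin{lemma}\label{T:wrinkle}
Let $f$ be a nested map with $n$ Lefschetz singularities, all of whose values lie in the innermost region.
Then $X$ has a nested map whose circles are those of $f$, followed by $n$ circles with three cusps each.
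\end{lemma}

\begin{proof}
Wrinkle one Lefschetz singularity.
The other Lefschetz critical values lie on the lower side of the new circle, so Lemma~\ref{T:slide} moves them inside it one at a time.
Now use induction on $n$.
\end{proof}

\subsection{Lefschetz fibrations and open books}\label{S:openbooks}

Let $\pi:W\to D^2$ be a Lefschetz fibration whose fiber $F$ is connected and has nonempty boundary.
Then $\Pa W$ is the union of $\pi^{-1}(S^1)$ and $\Pa F\times D^2$, and so it carries an open book with page $F$.

A \emph{stabilization} of $\pi$ attaches a band to $F$ and adds one Lefschetz singularity, of either orientation, whose vanishing cycle crosses the cocore of the band once.
This does not change the diffeomorphism type of $W$.
On the boundary it plumbs a Hopf band to the page, and every Hopf plumbing arises in this way \cite[Section 2]{EF}.

Let $e(\pi)\in H^2(W;\Z)$ be the Euler class of $\ker d\pi$, a plane bundle defined away from finitely many points.
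It reduces to $w_2(W)$ modulo $2$.
It is represented by the rotation numbers of the vanishing cycles, and it restricts to the Euler class of the plane field associated with the open book \cite[Section 4]{EF}.
We will use the following results.

\begin{enumerate}
\item[(A)]
(Harer \cite{Harer}, Etnyre--Fuller \cite[Section 5]{EF}.)
A connected $4$--dimensional handlebody $W$ with handles of index at most $2$ admits such a fibration $\pi$.
The fibration can be modified so as to change $e(\pi)$ by $\pm2$ times the Poincar\'e dual of the cocore of any $2$--handle.
As these duals generate $H^2(W;\Z)$, every integral lift of $w_2(W)$ occurs as $e(\pi)$.

\item[(B)]
(Giroux--Goodman \cite[Theorem 1]{GG}.)
Two open books of a closed $3$--manifold $Y$ with homologous plane fields become isotopic after positive and negative Hopf plumbings.
If $H^2(Y;\Z)$ is torsion free, the hypothesis means that the Euler classes agree, since their difference is twice the obstruction class.

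\item[(C)]
(Laudenbach--Po\'enaru \cite{LP}.)
Every diffeomorphism of the boundary of $\natural^k(S^1\times D^3)$ extends over the interior.
\end{enumerate}

\section{Nested maps from handle decompositions}

In this section we determine how many cusp-free circles a nested map on $X$ must have.

\begin{theorem}\label{T:handles}
For an integer $k\ge0$, the following conditions are equivalent:
\begin{enumerate}
\item
$X$ has a handle decomposition with $k$ $1$--handles,
\item
$X$ has a nested map in which $C_1,\ldots,C_k$ have no cusps and every other circle has one or three cusps,
\item
$X$ has a nested map with exactly $k$ cusp-free circles.
\end{enumerate}
\end{theorem}

\noindent
Two lemmas are needed for the proof.
The first follows the argument of \cite[Section 5]{EF}, but records the vanishing cycles on the side of the $3$--handles.

\begin{lemma}\label{T:fibration}
Suppose that $X$ has a handle decomposition with $k$ $3$--handles.
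Then there are surfaces $F_0\subset F_1\subset\cdots\subset F_m=F$ with $m\ge k$, and a Lefschetz fibration $\pi:Z\to S^2$ with fiber $F=\pi^{-1}(p)$, such that:
\begin{enumerate}
\item
$F_0$ is a disk, and $F_j$ is obtained from $F_{j-1}$ by attaching a band,
\item
$\Pa Z=\Pa F\times S^2$, $\pi$ is the projection there, and $X\cong Z\cup(\Pa F\times D^3)$,
\item
there are arcs from $p$ to distinct critical values $q_{k+1},\ldots,q_m$, disjoint except at $p$, such that the vanishing cycle $d_j$ of $q_j$ lies in $F_j$ and crosses the cocore of the $j$--th band once.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=W\cup_YV$, where $W$ is the union of the handles of index at most $2$.
Then $V\cong\natural^k(S^1\times D^3)$ and $Y\cong\sharp^k(S^1\times S^2)$.
Let $F_k$ be a disk with $k$ bands, and identify $\overline V$ with $F_k\times D^2$.
Since $H^2(V;\Z)=0$, the resulting open book of $Y$ has Euler class zero.

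Every closed oriented $4$--manifold has a $\mathrm{Spin}^c$ structure, so $w_2(X)$ has an integral lift $c$.
By (A), there is a Lefschetz fibration on $W$ with Euler class $c|_W$.
The class $c|_Y$ vanishes, because it extends over $V$.
By (B), we can stabilize the fibrations on $W$ and $\overline V$ until their boundary open books are isomorphic.
Let $F_k\subset F_{k+1}\subset\cdots\subset F_m$ be the successive fibers of $\overline V$, and let $d_j\subset F_j$ be the vanishing cycle added together with the $j$--th band.
These satisfy (1) and (3), with the arcs lying in the base of $\overline V$.

By (C), gluing $V$ to $W$ along the isomorphism of open books still gives $X$.
Gluing only the parts over $S^1$ gives a Lefschetz fibration $Z\to S^2$ with boundary $\Pa F\times S^2$.
Gluing the two remaining copies of $\Pa F\times D^2$ to each other has the same effect as filling in $\Pa F\times D^3$.
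This proves (2).
\end{proof}

\begin{lemma}\label{T:model}
Suppose that $X$ has a handle decomposition with $k$ $1$--handles.
Then $X$ has a nested map with Lefschetz singularities, with cusp-free circles $C_1,\ldots,C_m$ $(m\ge k)$, such that:
\begin{enumerate}
\item
for each $j=k+1,\ldots,m$, a Lefschetz critical value $q_j$ is joined to $C_j$ by a sinking arc,
\item
all other Lefschetz critical values lie in the innermost region.
\end{enumerate}
\end{lemma}

\begin{proof}
Turn the decomposition upside down and apply Lemma~\ref{T:fibration}.
Let $\widehat F$ be $F$ with an open collar attached.
Choose a proper Morse function $h:\widehat F\to(-1,\infty)$ with one maximum, of value $v_0$, and with one saddle, of value $v_j$, for the $j$--th band.
After thickening the $F_j$ by collars, we may assume that $F_j=h^{-1}([s_j,\infty))$, where
\[
v_0>s_0>v_1>s_1>\cdots>v_m>s_m=1.
\]
We put
\[
M=\{(x,w,t)\in\widehat F\times\C\times\R\mid |w|^2+t^2=h(x)\},\qquad f_0(x,w,t)=w.
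\]
Since $0$ is a regular value of $h$, the set $M$ is a closed $4$--manifold.

The critical points of $f_0$ are the points with $t=0$ and $dh_x=0$.
Near them, in the coordinates $(\arg w,|w|^2)$ on the target, $f_0$ takes the form
\[
(\theta,x,t)\mapsto(\theta,h(x)-t^2).
\]
Thus the maximum of $h$ gives a definite fold over $\{|w|^2=v_0\}$.
The $j$--th saddle gives an outward-directed indefinite fold over $C_j=\{|w|^2=v_j\}$.
Hence $f_0$ is a nested map without cusps.
A regular fiber $f_0^{-1}(w)$ is the double of $h^{-1}([|w|^2,\infty))$.
In a fiber over the region just inside $C_j$, the vanishing cycle of $C_j$ along a radial arc is the double of the cocore of the $j$--th band.

We next insert the Lefschetz singularities.
The part of $M$ with $h(x)\le1$ is $\Pa F\times D^3$, and the part with $x\in F$ is a trivial $S^2$--bundle over $F$.
Put $D=\{|w|\le1/2\}$.
The subset
\[
U=\{(x,w,t)\in M\mid x\in F,\ w\in D,\ t>0\}
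\]
is identified with $F\times D$ by $(x,w)$, and it meets each sphere in a polar cap.
Reparametrize the spheres by rotationally symmetric diffeomorphisms depending only on $h(x)$.
We can then regard $D$ as a disk in $S^2$ and write
\[
M=(F\times S^2)\cup(\Pa F\times D^3),\qquad U=F\times D.
\]
Identify this $S^2$ with the base of $\pi$ so that $S^2\setminus D$ is a small disk around $p$, and trivialize $\pi$ over that disk.
By Lemma~\ref{T:fibration}(2),
\[
X\cong(M\setminus\Int U)\cup\pi^{-1}(D),
\]
where the gluing commutes with the projections to $D$.
So $f_0$ and $\pi$ combine to give a nested map $f$ with Lefschetz singularities on $X$.
Its circles are $C_1,\ldots,C_m$, and its Lefschetz critical values lie in $D$.

It remains to move $q_{k+1},\ldots,q_m$.
By Lemma~\ref{T:fibration}(3), they are joined to $\Pa D$ by disjoint arcs, and over the $j$--th arc there is a thimble with boundary $d_j\subset F$.
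Put $v_{m+1}=1/4$ and choose $\rho_j$ with $v_{j+1}<\rho_j<s_j$.
Extend the $j$--th arc radially until $|w|^2=\rho_j$.
Since $h\ge s_j>\rho_j$ on $d_j$, the points $(x,w,t)$ with $x\in d_j$ and $t>0$ prolong the thimble over the whole radial segment.
None of these points is critical, because $t>0$.

The prolonged thimble has passed $C_m,\ldots,C_{j+1}$.
Its boundary is the copy of $d_j$ in the half $\{t>0\}$ of the fiber, which meets the double of the $j$--th cocore once.
Using Lemma~\ref{T:slide}, move $q_j$ almost to the end of the extended arc.
The radial arc from its new position to $C_j$ is then a sinking arc.
The modifications for different $j$ take place over disjoint subsets of the plane, so they can all be made.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:handles}]
Assume (1) and take the map in Lemma~\ref{T:model}.
Sink $q_j$ into $C_j$ for each $j>k$, and apply Lemma~\ref{T:wrinkle} to the remaining Lefschetz singularities.
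This gives (2), which clearly implies (3).

Assume (3).
By a diffeomorphism of the plane we arrange the critical values as follows, working from the outside in.
The image of the definite folds and the cusp-free circles are round.
A circle with $n\ge1$ cusps bounds a comb with $n$ teeth pointing to the left, each ending in a cusp with horizontal tangent.
It has $n-1$ vertical tangencies between the teeth, one at its right end, and no others, all of them nondegenerate.

The first coordinate of $f$ is then a Morse function on $X$, whose critical points correspond to the vertical tangencies.
The definite folds give one point of index $0$ and one of index $4$.
By \eqref{Eq:fold}, a tangency of an indefinite fold has index $1$ exactly when it is a local minimum of the first coordinate along the curve and the higher side is on the right.
Each cusp-free circle has one such point, and a comb has none.
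This gives (1).
\end{proof}

\begin{remark}
Suppose that the map in (2) has $g$ circles, of which $m-k$ have one cusp.
If the single cusps are placed in a common sector, the map defines an unbalanced trisection of genus $g$ with $(k_1,k_2,k_3)=(k,m,m)$.
On the other hand, any trisection gives a handle decomposition with $k_1$ $1$--handles \cite{GK}.
Thus the least value of $k_1$ over all trisections of $X$ is attained by a trisection map with embedded critical value set.
\end{remark}

\section{Simplified trisections of minimal genus}

We now turn to the genus.
For $a,b\ge0$ we put $X_{a,b}=X\sharp a\CP\sharp b\CPb$.

\begin{theorem}\label{T:main}
Let $X$ be a closed connected oriented $4$--manifold and let $r=\rk\pi_1(X)$.
There is an integer $N$ such that, whenever $a+b\ge N$, the manifold $X_{a,b}$ admits a simplified $(g,r)$--trisection for some $g$.
In particular,
\[
g_s(X_{a,b})=g(X_{a,b})=\chi(X_{a,b})-2+3r.
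\]
\end{theorem}

\noindent
Blow-ups enter the proof twice.
First, they supply the two cusps which are missing from a circle with a single cusp.
A relation between blow-ups and Lefschetz singularities near a fold appears in \cite[Section 8]{ADK}, and blow-ups are used to add cusps to a single circle in \cite[Section 5]{Behrens}.
We need the following local form of these ideas.

\begin{lemma}\label{T:cusps}
Let $\ell$ be a sinking arc from $q$ to a fold arc $C$.
By a modification over a small neighborhood of $\ell$, we can obtain a map on $X\sharp2\CPb$ in which $q$ has disappeared and $C$ has acquired three cusps, with no other new singularities.
\end{lemma}

\begin{proof}
Identify the fibers over a short path running parallel and very close to $C$ on the higher side.
Let $c$ be the vanishing cycle of $C$, and let $d$ be that of $q$ along $\ell$.
Their geometric intersection number is $i(c,d)=1$.

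Blow up over a point near $\ell$ on the lower side of $C$.
The new vanishing cycle bounds a disk, so it is isotopic to a small circle around one of the feet.
In the model \eqref{Eq:fold}, take this circle to be $\{y^2+z^2=\varepsilon,\ x>0\}$.
The same equation prolongs the thimble across $C$, and on the higher side it describes a circle parallel to $c$.
Use Lemma~\ref{T:slide} to move the new critical value to a point $q'$ on the higher side.
By the observation following that lemma, the vanishing cycle of $q'$ along the short arc back to $C$ is $c$.
Repeat this to get a second such value $q''$.
We place the three values in the order $q'',q',q$ along $C$.

Now join $q'$ to $C$ by a new arc $\ell'$, which passes around $q$ on the side away from $C$ and lands beyond $\ell$.
Join $q''$ to $C$ by an arc $\ell''$, which passes around $q'$ and $\ell'$ in the same way and lands beyond $\ell'$.
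The arcs $\ell,\ell',\ell''$ are disjoint.
By the Picard--Lefschetz formula, the vanishing cycle along $\ell'$ is $t_d^{\pm1}(c)$, where $t_d$ is the Dehn twist along $d$.
The vanishing cycle along $\ell''$ is the image of $c$ under a product of one twist $t_c^{\pm1}$ and one twist $t_d^{\pm1}$.
Since $t_c$ fixes $c$ and
\[
i(t_d^{\pm1}(c),c)=i(c,d)^2=1,
\]
each of these cycles meets $c$ once.
Thus $\ell,\ell',\ell''$ are disjoint sinking arcs, and we sink along all three.
\end{proof}

Second, blow-ups remove the $1$--handles which are not required by the fundamental group.
This is an elementary variant of handle trading.

\begin{lemma}\label{T:trade}
For some $n$, the manifold $X\sharp n\CPb$ has a handle decomposition with exactly $r=\rk\pi_1(X)$ $1$--handles.
\end{lemma}

\begin{proof}
Take any handle decomposition.
Introduce $r$ canceling pairs of $1$-- and $2$--handles, and slide the new $1$--handles $y_1,\ldots,y_r$ over the old ones so that they represent generators of $\pi_1(X)$.
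It suffices to show that any other $1$--handle $x$ can be removed at the cost of blow-ups.

Let $W_i$ be the union of the handles of index at most $i$.
Let $E\subset\Pa W_1$ be the exterior of the attaching link of the $2$--handles, so that $E\subset\Pa W_2$ as well.
In $\pi_1(W_2)=\pi_1(X)$ we have $x=u$ for some word $u$ in $y_1,\ldots,y_r$.
Choose a knot $\gamma\subset E$ which represents $xu^{-1}$ and crosses the belt sphere of $x$ exactly once.

The class of $\gamma$ lies in the kernel of $\pi_1(\Pa W_2)\to\pi_1(W_2)$.
Turning $W_2$ upside down, we see that this kernel is normally generated by the belt circles of the $2$--handles, that is, by the meridians of the attaching link.
Moreover, $\pi_1(E)\to\pi_1(\Pa W_2)$ is surjective.
Pushing a finger of $\gamma$ along a path in $E$ and then across the link therefore multiplies its class by any prescribed conjugate of a meridian or its inverse.
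Such a move is an isotopy of $\gamma$ in $\Pa W_1$.
So we may assume that $\gamma$ is null-homotopic in $\Pa W_2$, while in $\Pa W_1$ it is isotopic to a knot crossing the belt sphere of $x$ once.

Finitely many crossing changes now turn $\gamma$ into an unknot in $\Pa W_2$.
A crossing is a left-handed half twist with respect to one of its two axes.
It can therefore be changed by $(-1)$--surgery on a small unknot encircling the two strands.
Attach $2$--handles along such $(-1)$--framed unknots one at a time.
Each is a blow-up and leaves the boundary unchanged up to diffeomorphism.
In the end $\gamma$ bounds a disk in the boundary, and we attach one more $2$--handle along $\gamma$, with framing $-1$ relative to this disk.
This is again a blow-up.
By (C), adding the $3$-- and $4$--handles gives $X\sharp n'\CPb$ for some $n'$.

By general position, all the $2$--handles can be regarded as attached along a link in $\Pa W_1$ having $\gamma$ as a component.
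After an ambient isotopy of this link, $\gamma$ crosses the belt sphere of $x$ once, so its handle cancels $x$.
The handles $y_1,\ldots,y_r$ remain and still generate the fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{T:trade}, some $X\sharp n\CPb$ has a handle decomposition with $r$ $1$--handles.
Take the map given by Lemma~\ref{T:model}, with circles $C_1,\ldots,C_m$.
Apply Lemma~\ref{T:cusps} to each of the $m-r$ sinking arcs.
Then $C_1,\ldots,C_r$ have no cusps, each of $C_{r+1},\ldots,C_m$ has three, and the remaining Lefschetz critical values lie in the innermost region.
Lemma~\ref{T:wrinkle} gives a simplified trisection of $X\sharp N_-\CPb$ with $r$ cusp-free circles, where $N_-=n+2(m-r)$.

The definition of a simplified trisection does not involve the orientation.
The same argument applied to $\overline X$ therefore gives such a trisection of $X\sharp N_+\CP$ for some $N_+$.
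Further summands $\CP$ or $\CPb$ can be added by blowing up over the innermost region and applying Lemma~\ref{T:wrinkle}.
This does not change the number of cusp-free circles.
Hence $N=N_++N_-$ has the required property.
The genus formula follows from \eqref{Eq:bound} and \eqref{Eq:euler}.
\end{proof}

When $X$ is simply connected, Theorem~\ref{T:main} produces simplified $(b_2,0)$--trisections.
These impose a constraint on the smooth structure.

\begin{proposition}\label{T:spheres}
If $X$ admits a simplified $(g,0)$--trisection with $g\ge1$, then $X$ contains three embedded spheres, any two of which meet transversely in one point.
\end{proposition}

\begin{proof}
Take a closed annulus in the base which contains the image of the definite folds and the triangle $C_1$, but no other critical value.
Cut it into three sectors along arcs crossing the three edges of $C_1$.
The preimage of each arc is a solid torus.
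Each sector contains one definite fold arc and one indefinite arc with a single cusp, so its preimage is a $4$--ball, as for a $(1,0)$--trisection \cite{GK}.

The boundary of this ball consists of two of the solid tori and a copy of $T^2\times[0,1]$ between them.
The cores of the two solid tori thus form a Hopf link.
They bound disks in the ball which meet transversely in one point.
Gluing the six disks in pairs along the three cores gives the spheres.
\end{proof}

\begin{example}\label{Ex:AP}
Akhmedov and Park \cite{AP} constructed an irreducible symplectic $4$--manifold $A$ homeomorphic to $\CP\sharp2\CPb$.
We claim that $g_s(A)\ge6$, whereas the lower bound in \eqref{Eq:bound} is $3$.

By \eqref{Eq:euler}, it is enough to exclude spheres $S_1,S_2,S_3$ as in Proposition~\ref{T:spheres}.
Each $S_i$ would have infinite order in homology.
A symplectic $4$--manifold containing such a sphere with nonnegative square is rational or ruled \cite{Li}, and a sphere of square $-1$ splits off $\CPb$.
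Both are incompatible with the irreducibility of $A$, so $S_i^2\le-2$.
For real numbers $x_1,x_2,x_3$ we have
\[
-\Bigl(\sum_ix_iS_i\Bigr)^2=\sum_{i<j}\bigl(x_i-(S_i\cdot S_j)x_j\bigr)^2+\sum_i(-S_i^2-2)x_i^2.
\]
If some $S_i^2$ were less than $-2$, the right side would be positive definite, contrary to $b_2^-(A)=2$.
So $S_1^2=S_2^2=-2$.
Every integer solution of $x^2-y^2-z^2=-2$ is congruent to $(0,1,1)$ modulo $2$.
Hence $S_1\cdot S_2$ is even, which is a contradiction.

On the other hand, Theorem~\ref{T:main} gives $g_s(A\sharp n\CPb)=n+3$ for large $n$.
Since $g_s(\sharp n\CPb)=n$, we obtain
\[
g_s(A\sharp n\CPb)<g_s(A)+g_s(\sharp n\CPb).
\]
\end{example}

\end{document}
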